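# Transition Path Theory with Guaranteed Error Bounds from Ratchet Simulations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ratchet-and-pawl molecular dynamics (rMD) generates barrier crossings at low cost, but its link to Transition Path Theory (TPT) has so far required the exact committor as biasing coordinate. For overdamped dynamics, we prove a reweighting identity which holds at every ratchet strength and along any coordinate without critical points. The weight is a work integral over first-passage points, and the biasing force does not appear in it. We then show that exponential averages of this work bound the reaction rate from above and from below. Finally, the same trajectories bound the error of any trial committor, and of the transition current and density derived from it, with no unknown constants. The bounds close on the exact TPT results as the trial function improves, while the biasing coordinate stays fixed.

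## I. Introduction

Folding, binding and other activated processes in molecular systems are too infrequent to be observed in most plain simulations. TPT [1, 2] describes them through the committor $q(x)$, the probability of reaching the product before the reactant. This function determines the transition path density $m_T(x)$, the transition current $J_T(x)$ and the rate $k$. The practical difficulty is to obtain these quantities from short biased trajectories, and to know how accurate the answer is.

Among biasing schemes, rMD [3] is particularly simple: a force opposes any retreat of a chosen coordinate from its best value so far. Bartolucci, Orioli and Faccioli [4] connected it to TPT. They estimated $q$ by assuming that a self-consistent path variable has the same level sets. Building on results for jump processes [5], they also argued that a ratchet along the exact committor samples the Boltzmann distribution in the transition region. Their calculation treats a constant force away from the boundaries, and is extended heuristically to other forces at strong bias. It gives no control over the error caused by an imperfect coordinate.

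Much later work steers the dynamics with the logarithm of an approximate committor [6–9]. Likelihood ratios of whole paths then give exact reweighting formulas [8] and variational bounds on the rate [7]. These require trajectories as long as the true transition paths, which is a recognized obstacle when there are metastable intermediates [10].

A second line of work minimizes the Dirichlet energy over trial committors [11, 12]. This bounds the rate from above. Refining the trial space gives a lower bound on the error but not a certificate, as noted in Ref. [12]. A certificate requires a lower bound on the rate. The Thomson and Berman–Konsowa principles [13, 14] provide one, but only from a conserved flow whose density is known. Functional error estimates [15] need either such a flow or a Poincaré-type constant, which is unknown in a molecular landscape.

In this work we show that rMD supplies the missing bounds. Our first result is an exact identity of Jarzynski type [16] for a ratchet along an imperfect coordinate. The second is a pair of lower bounds on the rate, one of which gives a confidence bound from any number of trajectories. The third is an error bound for an arbitrary trial committor, which yields an exact maximum principle for the rate. To our knowledge all three are new. None requires a spectral gap, a strong bias or trajectories that resemble transition paths.

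Section II presents the identity, section III the rate bounds and section IV the computation of the committor. Section V compares the bounds with earlier ones on a solvable model, and section VI concludes. The proofs are in the appendices.

## II. Exact Reweighting of Ratchet Trajectories

### A. The dynamics

Let $R$ and $P$ be disjoint closed reactant and product regions in a periodic box. The closure $\Omega$ of the remaining region is assumed connected, with smooth boundary $\partial R\cup\partial P$. The potential $U$ is smooth on $\Omega$. We write $\mu=e^{-\beta U}/Z$ and $d\mu=\mu\,dx$, and define

$$
Lf=D\left(\nabla^2f-\beta\nabla U\cdot\nabla f\right),\qquad \mathcal E(f)=\int_\Omega D|\nabla f|^2\,d\mu . \tag{1}
$$

The biasing coordinate is a smooth function $z:\Omega\to[0,1]$ with level sets $\Sigma_s=\{z=s\}$. We require $\Sigma_0=\partial R$, $\Sigma_1=\partial P$, $\nabla z\neq0$ on $\partial\Omega$, and

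$$
Lz=-r\,a,\qquad a\equiv D|\nabla z|^2,\qquad K\equiv\sup|r|<\infty . \tag{2}
$$

Equation (2) defines the residual $r$, which we set to zero where $a=0$. The condition holds whenever $z$ has no critical points, as is usually assumed in free energy calculations [17]. It also holds for $z=q$, with $r=0$, whether or not $q$ has critical points. For a Cartesian coordinate, $r=\beta\,\partial_zU$.

For each regular value $s$ of $z$ we introduce the surface Boltzmann measure

$$
\nu_s(\phi)=\int_{\Sigma_s}\phi\,D|\nabla z|\,\mu\,dS,\qquad \Gamma_s=\nu_s(1). \tag{3}
$$

The ratchet dynamics is

$$
dX_t=D\left[-\beta\nabla U+\zeta\big(M_t-z(X_t)\big)\nabla z\right]dt+\sqrt{2D}\,dB_t,\qquad M_t=\max_{t'\le t}z(X_{t'}). \tag{4}
$$

The force law $\zeta$ is any non-negative Lipschitz function on $[0,1]$. It corresponds to $\beta k_R\,\xi$ in Ref. [4], and includes the constant and harmonic ratchets. We set

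$$
\kappa=\min\zeta,\qquad \rho(y)=\exp\left(-\int_0^y\zeta(y')\,dy'\right),
$$

with $\rho(y)=1$ for $y<0$.

Trajectories start from $\nu_0/\Gamma_0$, are reflected at $\partial R$ and stop at $\partial P$. Averages over them are denoted by $\langle\cdots\rangle$. The initial distribution and the number $\Gamma_0$ are equilibrium quantities at the reactant boundary, and they are the only external input.

### B. The work identity

Let $\tau_s$ be the time at which a trajectory first reaches $\Sigma_s$, and let $x_s=X_{\tau_s}$. We define the work, in units of $k_BT$, as

$$
w_s=\int_0^s r(x_u)\,du . \tag{5}
$$

It changes only when the pawl advances. Excursions behind the pawl add nothing to it, however long they last.

**Result 1.** *For every regular value $s$ and all bounded measurable $\phi$ and $g$,*

$$
\Gamma_0\left\langle e^{-w_s}\phi(x_s)\right\rangle=\nu_s(\phi), \tag{6}
$$

$$
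\Gamma_0\left\langle\int_0^{\tau_1}e^{-w_{M_t}}g(X_t,M_t)\,dt\right\rangle=\int_0^1ds\int_{z<s}g(x,s)\,\rho\big(s-z(x)\big)\,d\mu . \tag{7}
$$

The proof is in appendix C. In particular, $\langle e^{-w_s}\rangle=\Gamma_s/\Gamma_0$. Related identities are known for steering along a prescribed schedule [16, 17]. Here the trajectory sets its own schedule, yet no feedback correction appears.

By Eq. (7), the weighted histogram of all visited configurations is

$$
\frac{\ell(z(x))\,\mu(x)}{\Gamma_0},\qquad \ell(z)=\int_0^{1-z}\rho(y)\,dy . \tag{8}
$$

Giving each frame the weight $e^{-w_{M_t}}/\ell(z(X_t))$ therefore produces exact Boltzmann averages in the transition region. Equation (7) also shows that $M_t>z(X_t)$ for almost all $t$, so the step function usually included in the ratchet force is immaterial.

### C. The ideal ratchet at finite strength

For $z=q$ the work vanishes and $\Gamma_0=k$. Result 1 then solves the ideal ratchet of Ref. [4] for every force law, up to the boundaries:

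1. The first-passage density on each regular isocommittor surface is $|J_T|/k$. This is the hitting density known from unbiased milestoning [18].
2. The occupation density is $\ell(q)\mu/k$. Hence $k=\int\ell(q)\,d\mu\,/\langle\tau_1\rangle$.
3. The time-integrated probability current is $J_T/k$.

For the last statement, note that $\int_q^1\zeta(s-q)\rho(s-q)\,ds=1-\rho(1-q)$ and $\ell'(q)=-\rho(1-q)$. The current multiplied by $k$ is then

$$
-\beta D\,\ell\mu\nabla U+D\left[1-\rho(1-q)\right]\mu\nabla q-D\nabla(\ell\mu)=D\mu\nabla q .
$$

For a constant force, $\ell(q)=(1-e^{-\kappa(1-q)})/\kappa$. The Boltzmann sampling of Ref. [4] is thus recovered outside a layer of width $1/\kappa$ next to the product.

## III. Bounding the Reaction Rate

The averages $\langle e^{-w_s}\rangle$ contain only equilibrium information. The fluctuations of the work also limit how far the true rate can lie below its one-dimensional estimate.

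**Result 2.** *For every force law, $k_-\le k\le k_+$, where*

$$
k_-=\frac{\Gamma_0}{\int_0^1\langle e^{w_s}\rangle\,ds},\qquad k_+=\frac{\Gamma_0}{\int_0^1\langle e^{-w_s}\rangle^{-1}\,ds}. \tag{9}
$$

*The two bounds coincide if and only if $q$ is a function of $z$. If $\kappa>0$, then also*

$$
k\ge\Gamma_0\left\langle\frac1{\mathcal R}\right\rangle,\qquad \mathcal R=\max_{0\le s\le1}\left[\frac2\kappa e^{w_s}+\int_s^1e^{w_u}du\right]. \tag{10}
$$

The proof is in appendix E. The upper bound is the known variational rate along $z$ [19], evaluated through Eq. (6). The new statements are the two lower bounds.

For $\kappa\ge2K$ the bracket in Eq. (10) is non-increasing in $s$, so $\mathcal R=2/\kappa+\int_0^1e^{w_s}ds$. Each trajectory then acts as a wire of resistance $\mathcal R$, and the wires conduct in parallel. This resembles the Berman–Konsowa principle [14]. There, the resistance of a path involves the mean flow of the whole ensemble. Here it is computed from that path alone.

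Equation (10) is also safe against undersampling. Let $\hat k_1,\dots,\hat k_n$ be the values of $\Gamma_0/\mathcal R$ on independent trajectories, or their means over independent batches. The product of the ratios $\hat k_i/k$ has mean at most one. Markov's inequality gives, for any $0<\alpha<1$,

$$
k\ge\left(\alpha\,\hat k_1\cdots\hat k_n\right)^{1/n}\quad\text{with probability at least }1-\alpha . \tag{11}
$$

No assumption on the tails of the work distribution is needed.

We next consider the cost. The drift of $z(X_t)$ is $a(\zeta-r)$, and the reflection only increases $z$. If $a\ge a_0>0$ and $\kappa>K$, optional stopping yields

$$
\langle\tau_1\rangle\le\frac1{a_0(\kappa-K)} . \tag{12}
$$

The number of trajectories needed is controlled by

$$
\epsilon=\frac12\int_0^1\Big(\sup_{\Sigma_s}r-\inf_{\Sigma_s}r\Big)\,ds . \tag{13}
$$

Each of $e^{w_s}$, $e^{-w_s}$ and $1/\mathcal R$ is a constant times a variable $A\in[e^{-\epsilon},e^{\epsilon}]$. Such a variable obeys $A+A^{-1}\le2\cosh\epsilon$. It follows that $\langle A\rangle\langle A^{-1}\rangle$ and $\langle A^2\rangle/\langle A\rangle^2$ are at most $\cosh^2\epsilon$. Hence

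$$
k_+/k_-\le\cosh^2\epsilon , \tag{14}
$$

and the three variables have relative variance at most $\sinh^2\epsilon$.

The gap is thus of second order in $\epsilon$, at every ratchet strength. Adding any function of $z$ to $U$ leaves $\epsilon$ unchanged, so these guarantees do not depend on the barriers and traps along $z$.

## IV. Computing the Committor with a Guaranteed Error

We now remove the remaining gap without changing the simulation. In this section $z$ has no critical points.

A trial committor is any smooth $f$ with $f=0$ on $\partial R$ and $f=1$ on $\partial P$. It need not be related to $z$. Let $\bar f$ be $f$ truncated to $[0,1]$, and define

$$
J_f=D\mu\nabla f,\qquad m_f=\frac{\bar f(1-\bar f)\,\mu}{Z_f},\qquad Z_f=\int\bar f(1-\bar f)\,d\mu .
$$

For a bounded function $g$ we introduce the ratchet average

$$
\eta[g]^2=\Gamma_0\min_{c\in\mathbb R}\left\langle\int_0^1e^{w_s}S_s^2\,ds\right\rangle,\qquad S_s=c+\int_0^se^{-w_u}\frac{g(x_u)}{a(x_u)}\,du . \tag{15}
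$$

**Result 3.** *For every force law and every trial committor,*

$$
\mathcal E(f-q)=\int_\Omega\frac{|J_f-J_T|^2}{D\mu}\,dx\le\eta[Lf]^2, \tag{16}
$$

$$
\int_\Omega|f-q|\,d\mu\le\eta[1]\,\eta[Lf],\qquad \int_\Omega|m_f-m_T|\,dx\le\frac{2\,\eta[1]\,\eta[Lf]}{Z_f}. \tag{17}
$$

*Moreover,*

$$
\max_f\left\{\mathcal E(f)-\eta[Lf]^2\right\}=k=\min_f\mathcal E(f), \tag{18}
$$

*and both extrema are attained at $f=q$.*

The proof is in appendix E. The right equality in Eq. (18) is the Dirichlet principle. The left one complements it using the same scalar trial functions, with no conserved flow to construct.

Both sides come from one set of trajectories, because Eq. (6) gives

$$
\int_\Omega g\,d\mu=\Gamma_0\left\langle\int_0^1e^{-w_s}\frac{g(x_s)}{a(x_s)}\,ds\right\rangle . \tag{19}
$$

This suggests the following procedure:

1. Generate ratchet trajectories along $z$, and store $x_s$ and $w_s$.
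2. Choose a family $f=z+\sum_ic_i\phi_i$, with smooth $\phi_i$ vanishing on $\partial\Omega$.
3. Optimize each side of Eq. (18) over the coefficients.

Both functionals are quadratic. The lower one is concave, since it equals $k$ minus the non-negative quadratic form $\eta[L\phi]^2-\mathcal E(\phi)$ at $\phi=f-q$. Step 3 therefore consists of two linear systems.

Since $w_s/2-w_u\le K/2$ for $u\le s$, taking $c=0$ gives $\eta[g]^2\le\Gamma_0e^K\sup|g/a|^2$. Both bounds thus converge to $k$ along any sequence of families that approximates $q$ in $C^2$. At every stage, their difference bounds $\mathcal E(f-q)$ for the minimizer of $\mathcal E$.

## V. A Solvable Illustration

Consider a coordinate $z\in[0,1]$ coupled to $N$ modes $y_i$ of period one:

$$
\beta U=H\sin^2(2\pi z)+\sin(2\pi z)\sum_{i=1}^N\cos(2\pi\omega y_i). \tag{20}
$$

Here $H\ge1$, and the positive integer $\omega$ sets the relaxation speed of the modes. For $H\gg N$ there is a deep intermediate near $z=1/2$. We bias along $z$ with the constant force $\zeta=4\pi(H+N)$. The statements below are derived in appendix F.

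### A. Comparison with reweighting of whole paths

By Eq. (12), the mean duration of a ratchet trajectory is at most $[2\pi D(H+N)]^{-1}$. In contrast, the fraction of true transition paths lasting at most $T$ obeys

$$
p(T)\le C_N\,H\,DT\,e^{-H}, \tag{21}
$$

where $C_N$ depends only on $N$.

Complete reactive trajectories of duration at most $T$, weighted by their likelihood ratios, account on average for at most $p(T)\,k$. This holds whatever force generated them. Such estimators, and the lower bounds that follow from them by Jensen's inequality, need exponentially long trajectories to approach $k$.

### B. Comparison with a deterministic trial flow

Rayleigh's classical lower bound [13] confines the current to the gradient lines of $z$:

$$
k_{\rm flow}=\frac DZ\int dy\left[\int_0^1e^{\beta U}dz\right]^{-1}.
$$

The ratio $k_{\rm flow}/k_+$ does not depend on $\omega$. We find

$$
\limsup_{H\to\infty}\frac{k_{\rm flow}}{k_+}\le I_0(1)^{-N},\qquad \lim_{\omega\to\infty}\frac{k_-}{k_+}=1\quad\text{for every }H\text{ and }N, \tag{22}
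$$

where $I_0$ is the modified Bessel function and $I_0(1)\simeq1.27$.

For high barriers and sufficiently fast modes, the classical bound is too small by a factor exponential in $N$. The ratchet bounds along the same coordinate become exact. The reason is that excursions behind the pawl let the modes relax, which suppresses the fluctuations of the work.

## VI. Conclusions

Ratchet trajectories along an imperfect coordinate determine all the ingredients of TPT. A work integral over their first-passage points restores the Boltzmann distribution and encloses the rate. Integrating the residual of a trial committor over the same points bounds its error. The ideal ratchet of Ref. [4] is the case in which the work vanishes.

The analysis concerns overdamped dynamics in continuous time, with states bounded by level sets of $z$. Apart from Eq. (11), the bounds involve exact averages, so their sample estimates carry statistical errors. A poor coordinate leaves the bounds valid, but can make these errors exponentially large. We have reported no simulations. Time-step errors, inertial dynamics and the performance on atomistic models remain to be studied.

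## Appendix A: Standard Facts Used in the Proofs

The committor solves $Lq=0$, with $q=0$ on $\partial R$ and $q=1$ on $\partial P$. By the maximum principle and Hopf's lemma, it satisfies the requirements placed on $z$ in section II. TPT [1, 2] gives

$$
m_T\propto q(1-q)\mu,\qquad J_T=D\mu\nabla q,\qquad k=\mathcal E(q),
$$

and $k$ is also the flux of $J_T$ through any dividing surface. For any $C^1$ function $f$ with the boundary values of $q$, integration by parts gives

$$
\mathcal E(f)=k+\mathcal E(f-q). \tag{A1}
$$

By Sard's theorem, the regular values of $z$ form a relatively open set of full measure in $[0,1]$. The coarea formula reads

$$
\int_\Omega\phi\,a\,d\mu=\int_0^1\nu_s(\phi)\,ds . \tag{A2}
$$

Write $\partial\phi=\nabla z\cdot\nabla\phi/|\nabla z|^2$. Let $s<s'$ be regular values and let $\phi$ be $C^1$ on $\{s\le z\le s'\}$. The divergence theorem for $D\mu\phi\nabla z$, with Eqs. (2) and (A2), gives

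$$
\nu_{s'}(\phi)-\nu_s(\phi)=\int_s^{s'}\nu_u(\partial\phi-r\phi)\,du . \tag{A3}
$$

Critical points do not contribute, since both $\nabla z$ and $Lz$ vanish there.

## Appendix B: The Stepwise Ratchet

The bias in Eq. (4) is a bounded adapted drift. Girsanov's theorem, applied to the unbiased reflected diffusion, therefore gives a solution that is unique in law.

For $n\ge3$, choose regular values $0=s_0<\dots<s_n=1$ with $|s_j-j/n|\le n^{-2}$. Then $\delta_j\equiv s_j-s_{j-1}=n^{-1}[1+O(1/n)]$. We call $[\tau_{s_{j-1}},\tau_{s_j})$ the $j$-th stage. The stepwise ratchet is obtained by replacing $M_t$ with $s_j$ in the force during this stage. Its averages are denoted by $\langle\cdots\rangle_n$.

During stage $j$ the process is a reflected diffusion with generator

$$
L_jh=\frac{D}{\rho_j\mu}\nabla\cdot(\rho_j\mu\nabla h),\qquad \rho_j(x)=\rho\big(s_j-z(x)\big). \tag{B1}
$$

We use the following limit property. If path functionals satisfy $|F_n|\le C(1+\tau_1)$ and $F_n\to F$ on every path, then

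$$
\langle F_n\rangle_n\to\langle F\rangle . \tag{B2}
$$

To prove it, note that the unbiased reflected diffusion reaches $\partial P$ within unit time with a probability bounded below, uniformly in the starting point. By Girsanov's theorem and the Cauchy–Schwarz inequality, the same holds for all adapted drifts with a common bound. Iterating over unit intervals shows that $\tau_1$ has exponential tails, uniformly in $n$.

Since $\zeta$ is Lipschitz, the stepwise and continuous drifts differ by $O(1/n)$. The relative entropy of the two stopped path laws is therefore $O(n^{-2})$. By Pinsker's inequality, their total variation distance is $O(1/n)$. Together with the uniform tails and dominated convergence, this gives Eq. (B2).

## Appendix C: Derivation of the Work Identity

It suffices to consider smooth $\phi$ and $g$, since Eqs. (6) and (7) are identities between finite measures. Fix a stage $j$ and a regular value $s\in(s_{j-1},s_j]$. Let $h$ solve

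$$
L_jh=-g\ \text{ in }\{z<s\},\qquad h=\phi\ \text{ on }\Sigma_s,\qquad \partial h=0\ \text{ on }\Sigma_0, \tag{C1}
$$

where for now $g$ depends only on $x$. Every component of $\{z\le s\}$ meets $\Sigma_s$, because $\Omega$ is connected. The two boundaries are smooth and disjoint, and the coefficients are Lipschitz. Hence $h$ exists and is $C^2$ up to the boundary.

For $s_{j-1}\le u\le s$, Itô's formula identifies $h(x_u)$ as the conditional mean of $\phi(x_s)+\int_{\tau_u}^{\tau_s}g\,dt$, given the path up to $\tau_u$. For regular $u$, integrating Eq. (C1) against $\rho_j\,d\mu$ over $\{z<u\}$ gives

$$
\nu_u(\partial h)=-\frac1{\rho(s_j-u)}\int_{z<u}g\,\rho_j\,d\mu . \tag{C2}
$$

Here we used that $\rho_j$ is constant on $\Sigma_u$.

**First-passage points.** Set $g=0$ and write $h=h_\phi$. Then $\nu_u(\partial h_\phi)=0$, so Eq. (A3) becomes

$$
\nu_s(\phi)=\nu_{s_{j-1}}(h_\phi)-\int_{s_{j-1}}^s\nu_u(r\,h_\phi)\,du . \tag{C3}
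$$

Define $\tilde\nu_s(\phi)=\Gamma_0\langle e^{-w_s}\phi(x_s)\rangle_n$. Insert

$$
e^{-w_s}=e^{-w_{s_{j-1}}}-\int_{s_{j-1}}^sr(x_u)\,e^{-w_u}du \tag{C4}
$$

and condition each term on the path up to the corresponding first-passage time. This shows that $\tilde\nu$ also satisfies Eq. (C3).

Suppose that $\tilde\nu_{s_{j-1}}=\nu_{s_{j-1}}$, which holds for $j=1$. Since $\sup|h_\phi|\le\sup|\phi|$, the total variation norm $\Delta_s=\|\nu_s-\tilde\nu_s\|$ obeys

$$
\Delta_s\le K\int_{s_{j-1}}^s\Delta_u\,du .
$$

It is bounded, since $|w_s|\le K$ and $\Gamma_s\le\Gamma_0+\int|Lz|\,d\mu$. Gronwall's inequality gives $\Delta_s=0$. By induction on $j$, Eq. (6) holds exactly for the stepwise ratchet. Equation (B2) transfers it to the continuous one.

**Occupation times.** Now take $\phi=0$ and $s=s_j$. Equations (A3) and (C2) give

$$
\nu_{s_{j-1}}(h)-\int_{s_{j-1}}^{s_j}\nu_u(rh)\,du=\int_{s_{j-1}}^{s_j}\frac{du}{\rho(s_j-u)}\int_{z<u}g\,\rho_j\,d\mu .
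$$

By the identity just proved, the left side equals

$$
\Gamma_0\left\langle e^{-w_{s_{j-1}}}\int_{\tau_{s_{j-1}}}^{\tau_{s_j}}g\,dt-\int_{s_{j-1}}^{s_j}du\;r(x_u)\,e^{-w_u}\int_{\tau_u}^{\tau_{s_j}}g\,dt\right\rangle_n .
$$

The condition $\tau_u\le t$ is equivalent to $u\le M_t$. Exchanging the integrals and using Eq. (C4), we obtain

$$
\Gamma_0\left\langle\int_{\text{stage }j}e^{-w_{M_t}}g(X_t)\,dt\right\rangle_n=\int_{s_{j-1}}^{s_j}\frac{du}{\rho(s_j-u)}\int_{z<u}g\,\rho_j\,d\mu . \tag{C5}
$$

This too extends to bounded measurable $g$. Apply it to $g(\cdot,s_j)$ and sum over $j$. Since $\rho(s_j-u)=1+O(1/n)$, the limit $n\to\infty$ gives Eq. (7).

## Appendix D: An Energy Inequality for First-Passage Points

All the lower bounds follow from one inequality. Its proof uses harmonic extensions into growing domains, as in the decompositions associated with Hadamard's variational formula [20]. The additional point is that the ratchet changes the weight in the Dirichlet energy from stage to stage, and can only lower it.

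Let $\phi$ be smooth on $\Omega$ and set $h_0=\phi$. For $j\ge1$, let $h_j$ solve Eq. (C1) with $s=s_j$ and $g=0$, and extend it by $\phi$ on $\{z\ge s_j\}$. These functions are Lipschitz. Write

$$
v_j=h_j-h_{j-1},\qquad \hat x_j=x_{s_j},\qquad W_j=e^{-w_{s_j}} .
$$

Then

$$
\phi(\hat x_j)-\phi(\hat x_{j-1})=b_j+\sigma_j,\qquad b_j=v_j(\hat x_{j-1}),\qquad \sigma_j=h_j(\hat x_j)-h_j(\hat x_{j-1}). \tag{D1}
$$

At the start of stage $j$, the term $b_j$ is known and $\sigma_j$ has zero conditional mean. We claim that

$$
\Gamma_0\sum_{j=1}^n\left\langle W_{j-1}\left(\frac{b_j^2}{\delta_j}+\frac\kappa2\,\sigma_j^2\right)\right\rangle_n\le\left[1+O(1/n)\right]\mathcal E(\phi). \tag{D2}
$$

In this appendix, the constants in $O(1/n)$ depend only on $K$ and $\max\zeta$.

**Step 1: telescoping the energy.** Define

$$
\mathcal E_j(v)=\int_\Omega D|\nabla v|^2\rho_j\,d\mu,\qquad C_j=\int_{z<s_j}D|\nabla h_j|^2\rho_j\,d\mu .
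$$

The function $v_j$ vanishes for $z\ge s_j$. Integration by parts with Eq. (C1) shows that it is orthogonal to $h_j$ in the form $\mathcal E_j$. Thus

$$
\mathcal E_j(h_{j-1})=\mathcal E_j(h_j)+\mathcal E_j(v_j).
$$

Since $\zeta\ge\kappa\ge0$, we have $\rho_j\le\rho_{j-1}$ everywhere, and $\rho_j\le e^{-\kappa\delta_j}\rho_{j-1}$ on $\{z\le s_{j-1}\}$. Hence

$$
\mathcal E_j(h_j)+\mathcal E_j(v_j)+\left(1-e^{-\kappa\delta_j}\right)C_{j-1}\le\mathcal E_{j-1}(h_{j-1}).
$$

Sum over $j$, using $\mathcal E_0(h_0)=\mathcal E(\phi)$, $\mathcal E_n(h_n)=C_n$ and $\delta_{j+1}/\delta_j=1+O(1/n)$. For large $n$ this gives

$$
\sum_{j=1}^n\left[\mathcal E_j(v_j)+\kappa\,\delta_jC_j\right]\le\left[1+O(1/n)\right]\mathcal E(\phi). \tag{D3}
$$

**Step 2: the terms $b_j$.** For $s\in[s_{j-1},s_j]$, let $Q(s)=\nu_s(v_j^2)$ and $G(s)^2=\nu_s\big((\partial v_j)^2\big)$. By Eq. (A3), $Q$ extends from the regular values to an absolutely continuous function. It satisfies

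$$
Q(s_j)=0,\qquad -Q'\le KQ+2G\sqrt Q .
$$

Apply Gronwall's inequality to $\sqrt{Q+\theta}$ and let $\theta\downarrow0$. The result is $\sqrt{Q(s_{j-1})}\le e^{K\delta_j/2}\int_{s_{j-1}}^{s_j}G\,ds$. The Cauchy–Schwarz inequality and Eq. (A2) then give

$$
Q(s_{j-1})\le e^{K\delta_j}\,\delta_j\int_{s_{j-1}<z<s_j}D|\nabla v_j|^2d\mu .
$$

In this slab $\rho_j=1+O(1/n)$. Using the stepwise form of Eq. (6), we conclude that

$$
\Gamma_0\left\langle W_{j-1}b_j^2\right\rangle_n=Q(s_{j-1})\le\left[1+O(1/n)\right]\delta_j\,\mathcal E_j(v_j). \tag{D4}
$$

**Step 3: the terms $\sigma_j$.** By the Itô isometry, $\sigma_j^2$ has the same conditional mean as $\int_{\text{stage }j}2D|\nabla h_j|^2dt$. During that stage, $W_{j-1}\le e^{K\delta_j}e^{-w_{M_t}}$. Equation (C5) therefore gives

$$
\Gamma_0\left\langle W_{j-1}\sigma_j^2\right\rangle_n\le\left[1+O(1/n)\right]2\,\delta_jC_j . \tag{D5}
$$

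Equations (D3)–(D5) prove Eq. (D2).

## Appendix E: Derivation of the Rate and Committor Bounds

**The upper bound in Eq. (9).** Let $\psi(0)=0$, $\psi(1)=1$ and $\psi'(s)\propto\langle e^{-w_s}\rangle^{-1}$. Equations (6) and (A2) give $\mathcal E(\psi(z))=\int_0^1\psi'^2\,\Gamma_s\,ds=k_+$. By Eq. (A1),

$$
k_+-k=\mathcal E\big(\psi(z)-q\big)\ge0 . \tag{E1}
$$

**The lower bound in Eq. (9).** Take $\phi=q$ in appendix D. Summing Eq. (D1) and averaging gives $\sum_j\langle b_j\rangle_n=1$. By the Cauchy–Schwarz inequality,

$$
1\le\left(\sum_j\frac{\langle W_{j-1}b_j^2\rangle_n}{\delta_j}\right)\left(\sum_j\delta_j\left\langle W_{j-1}^{-1}\right\rangle_n\right).
$$

By Eq. (D2), the first factor is at most $[1+O(1/n)]\,k/\Gamma_0$. By Eq. (B2), the second tends to $\int_0^1\langle e^{w_s}\rangle\,ds$. Hence $k\ge k_-$.

**The equality case.** If $k_-=k_+$, Eq. (E1) gives $q=\psi(z)$. Conversely, suppose that $q=\chi(z)$. Near each regular value $\chi$ is smooth, and conservation of flux gives $\chi'(s)\Gamma_s=k>0$. The equation $Lq=0$ then implies $r=\chi''(s)/\chi'(s)$ on $\Sigma_s$. The work is therefore deterministic, and $k_-=k_+$.

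**Equation (10).** Keep $\phi=q$ and write $q_j=q(\hat x_j)$. Define

$$
\mathcal R_0=\frac2\kappa,\qquad \mathcal R_j=\max\left\{\mathcal R_{j-1},\frac{2}{\kappa W_{j-1}}\right\}+\frac{\delta_j}{W_{j-1}} .
$$

Since $\mathcal R_j\ge\mathcal R_{j-1}+\delta_j/W_{j-1}$, the Cauchy–Schwarz inequality gives

$$
\frac{(q_{j-1}+b_j)^2}{\mathcal R_j}\le\frac{q_{j-1}^2}{\mathcal R_{j-1}}+\frac{W_{j-1}b_j^2}{\delta_j}.
$$

Also, $1/\mathcal R_j\le\kappa W_{j-1}/2$, and $\mathcal R_j$ is known at the start of stage $j$. When we expand $q_j^2=(q_{j-1}+b_j+\sigma_j)^2$, the term linear in $\sigma_j$ thus averages to zero. We are left with

$$
\left\langle\frac{q_j^2}{\mathcal R_j}\right\rangle_n-\left\langle\frac{q_{j-1}^2}{\mathcal R_{j-1}}\right\rangle_n\le\left\langle W_{j-1}\left(\frac{b_j^2}{\delta_j}+\frac\kappa2\sigma_j^2\right)\right\rangle_n .
$$

Sum over $j$, with $q_0=0$ and $q_n=1$. Equation (D2) gives $\Gamma_0\langle1/\mathcal R_n\rangle_n\le[1+O(1/n)]\,k$.

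The solution of the recursion is

$$
\mathcal R_n=\max_{0\le i<n}\left[\frac2{\kappa W_i}+\sum_{j>i}\frac{\delta_j}{W_{j-1}}\right].
$$

It is at least $2/\kappa$, and it tends to $\mathcal R$ because $w_s$ is Lipschitz in $s$. Equation (B2) completes the proof of Result 2.

**Result 3.** We first show that, for bounded measurable $g$ and smooth $\phi$ vanishing on $\partial\Omega$,

$$
\left|\int_\Omega g\,\phi\,d\mu\right|\le\eta[g]\,\sqrt{\mathcal E(\phi)} . \tag{E2}
$$

Fix $c$ in Eq. (15). By Eqs. (6) and (A2), the integral equals $\Gamma_0\langle\int_0^1\phi(x_s)\,dS_s\rangle$. The map $s\mapsto x_s$ has at most countably many discontinuities, since $\tau_s$ is monotone and $X_t$ is continuous. As $S_s$ is Lipschitz, the bounded sums

$$
F_n=\sum_j\phi(\hat x_j)\left(S_{s_j}-S_{s_{j-1}}\right)
$$

converge to $\int_0^1\phi(x_s)\,dS_s$ on every path.

Now sum by parts, using $\phi(\hat x_0)=\phi(\hat x_n)=0$ and Eq. (D1). This gives $\langle F_n\rangle_n=-\sum_j\langle S_{s_{j-1}}b_j\rangle_n$. Therefore

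$$
\Gamma_0^2\langle F_n\rangle_n^2\le\left(\Gamma_0\sum_j\frac{\langle W_{j-1}b_j^2\rangle_n}{\delta_j}\right)\left(\Gamma_0\sum_j\delta_j\left\langle\frac{S_{s_{j-1}}^2}{W_{j-1}}\right\rangle_n\right).
$$

Apply Eqs. (D2) and (B2), and minimize over $c$. This proves Eq. (E2).

For $\phi=q-f$, integration by parts gives $\mathcal E(\phi)=\int\phi\,Lf\,d\mu$. Equation (E2) with $g=Lf$ then yields Eq. (16). Equation (18) follows from Eqs. (16) and (A1), since $\eta[Lq]=0$.

Finally, apply Eq. (E2) with $g=1$ to $\sqrt{(q-f)^2+\theta^2}-\theta$, whose energy is at most $\mathcal E(q-f)$. The limit $\theta\downarrow0$ gives the first inequality in Eq. (17). The second follows from

$$
|\bar f(1-\bar f)-q(1-q)|\le|f-q|,\qquad \left\|\frac{A}{\|A\|_1}-\frac{A'}{\|A'\|_1}\right\|_1\le\frac{2\|A-A'\|_1}{\|A\|_1}.
$$

## Appendix F: Estimates for the Solvable Model

Write the coupling term in Eq. (20) as $V(z,Y)$, with $Y=\omega y$ taken modulo one. Then $|\partial_zV|\le\gamma\equiv2\pi N$ and $K\le2\pi(H+N)$.

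**Duration of transition paths.** Let $\chi(0)=0$, $\chi(1)=1$ and $\chi'\propto e^{H\sin^2(2\pi z)+\gamma z}$. Then $L\chi=D\chi'(\gamma-\partial_zV)\ge0$. The maximum principle gives $q\ge\chi(1/2)=(1+e^{\gamma/2})^{-1}$ on $\Sigma_{1/2}$.

Next, put $A(z)=H\sin^2(2\pi z)-\gamma z$. Define $\Phi=0$ for $z\le1/2$, and

$$
\Phi(z)=\int_{1/2}^zds\int_{1/2}^sdu\;e^{A(s)-A(u)}\qquad(z>1/2).
$$

This function has a Lipschitz derivative and satisfies $L\Phi\le D$ almost everywhere. By Itô's formula, an unbiased trajectory from $\Sigma_{1/2}$ reaches $P$ before $R$ and within time $T$ with probability at most $DT/\Phi(1)$.

Restrict the integrals to $u\in[\frac12,\frac12+\theta]$ and $s\in[\frac34,\frac34+\theta]$, with $\theta=(2\pi\sqrt H)^{-1}$. This gives

$$
\Phi(1)\ge\frac{e^{H-2-\gamma/2}}{4\pi^2H}.
$$

After its first visit to $\Sigma_{1/2}$, a transition path is an unbiased trajectory conditioned on reaching $P$ first [2]. Dividing by the lower bound on $q$ proves Eq. (21), with $C_N=4\pi^2e^{2+\gamma/2}(1+e^{\gamma/2})$.

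**The classical bound.** Symmetrizing under $z\to1-z$ shows that $\int_0^1e^{\beta U}dz\ge\int_0^1e^{H\sin^2(2\pi z)}dz$ for every $y$. Moreover,

$$
\Gamma_s=\frac DZ\,e^{-H\sin^2(2\pi s)}\,I_0(\sin2\pi s)^N .
$$

Therefore

$$
\frac{k_{\rm flow}}{k_+}\le\frac{\int_0^1e^{H\sin^2(2\pi s)}\,I_0(\sin2\pi s)^{-N}ds}{\int_0^1e^{H\sin^2(2\pi s)}ds}.
$$

As $H\to\infty$ the weight concentrates at $s=1/4$ and $s=3/4$, and the right side tends to $I_0(1)^{-N}$.

**The ratchet bounds.** Fix $H$, $N$ and $s\in(0,1)$. Let $\bar r(s)$ be the average of $r(s,Y)$ with weight proportional to $e^{-V(s,Y)}$. Follow a trajectory from its first passage at level $s-\Lambda/\omega$, in the variables $\hat z=\omega(z-s)$, $Y$ and $\hat t=\omega^2t$.

We compare it with a decoupled process, in which $\hat z$ diffuses freely from $-\Lambda$ and $Y$ diffuses independently in the reduced potential $V(s,\cdot)$. On bounded ranges of $\hat z$ and $\hat t$, the two drifts differ by $O(1/\omega)$. The decoupled process reaches $\hat z=0$ within such a range with probability arbitrarily close to one, if the range is large enough. By Girsanov's theorem, the total variation distance between the two laws of $Y$ at this hitting time tends to zero as $\omega\to\infty$, uniformly in the starting point.

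In the decoupled process the hitting time is independent of $Y$, and diverges in probability as $\Lambda\to\infty$. Diffusion on the torus is uniformly ergodic, so the law of $Y$ at that time approaches equilibrium.

Take $\omega\to\infty$ and then $\Lambda\to\infty$. For each $s'<s$, the conditional mean of $r(x_s)$ given the path up to $\tau_{s'}$ then converges uniformly to $\bar r(s)$. Hence

$$
\big\langle[r(x_s)-\bar r(s)]\,[r(x_{s'})-\bar r(s')]\big\rangle\to0 .
$$

By dominated convergence, $w_s\to\int_0^s\bar r(u)\,du$ in mean square. Since $|w_s|\le K$ for all $\omega$, the two denominators in Eq. (9) have the same limit. This completes the proof of Eq. (22).
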